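\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Shift of the BEC Temperature of a Dilute Bose Gas\\
from a Renormalization Group Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the coefficient $c_1$ in the shift
$\Delta T_c/T_0=c_1an^{1/3}$ of the Bose-Einstein condensation temperature
of a homogeneous gas with scattering length $a$ and density $n$.
An exact sum rule expresses $c_1$ as an integral along the renormalization
group flow of three-dimensional O(2) field theory.
The critical singularities of the integrand can be factored out with known
exponents, and the remainder is insensitive to resummation.
With seven-loop coefficients we obtain $c_1=1.274\pm0.007$.
The estimated error is fifteen times smaller than that of variational
perturbation theory and about three times smaller than that of the most
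precise Monte Carlo result, which lies $2.2$ standard deviations higher.
\end{abstract}

\maketitle

\section{Introduction}

Free spinless bosons of mass $M$ and density $n$ condense below
\begin{equation}
T_0=\frac{2\pi}{M}\left[\frac{n}{\zeta(3/2)}\right]^{2/3},
\end{equation}
where $\hbar=k_B=1$.
A weak repulsion with scattering length $a$ moves the transition by
\cite{Baym,Holz,AMT}
\begin{equation}
\frac{\Delta T_c}{T_0}=c_1an^{1/3}+O(a^2n^{2/3}\ln an^{1/3}).
\end{equation}
The number $c_1$ is a property of three-dimensional O(2) field theory at its
critical point, and no finite order of perturbation theory gives it.

The most precise values known to us come from Monte Carlo (MC) simulations
of that theory: $1.32\pm0.02$ \cite{AM} and $1.29\pm0.05$ \cite{KPS}.
Path-integral MC gives $1.32\pm0.14$ \cite{NL}.
Kastening derived the perturbative series through seven loops from Nickel's
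integrals and found $1.27\pm0.11$ by variational perturbation theory (VPT)
\cite{Ka,Ka7}.
Self-similar approximants for the same series give $1.29\pm0.07$ \cite{YY},
and functional renormalization group (RG) calculations give $1.23$
\cite{HLK} and $1.37$ \cite{BMW}.

Here we show that the seven-loop coefficients fix $c_1$ much more sharply.
We first find that the strong-coupling form assumed in VPT does not apply to
this quantity.
We then replace the extrapolation to infinite coupling by an integral over
the finite range of the renormalized coupling.

Our tools come from the theory of crossover functions.
Bagnuls and Bervillier integrated the massive RG flow to obtain the
susceptibility, correlation length and specific heat, treating the
singularities at the fixed point separately \cite{BB}.
The closest precedent is the extraction of the critical mass from that flow
by Pelissetto, Rossi and Vicari \cite{PRV,PV}.
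We are not aware of an application to $c_1$.

The sum rule below is exact.
The error of its evaluation is an estimate of the kind usual for resummed
series, not a rigorous bound.
The arithmetic was done by hand, and enough intermediate numbers are given to
repeat it.

\section{Field Theory}
\label{sec:ft}

The zero Matsubara modes of the gas form a field $\phi=(\phi_1,\phi_2)$ with
action
\begin{equation}
S=\int d^3x\left[\frac12(\nabla\phi)^2+\frac{r_{\rm bare}}{2}\phi^2
+\frac{u}{24}(\phi^2)^2\right],
\end{equation}
where $u=48\pi aMT$.
We work in the symmetric phase at fixed $u$.
Let $G(p)$ be the full propagator, $r=1/G(0)$, and $t=r_{\rm bare}-r_c$ the
distance from the critical point.
Define
\begin{equation}
P=\int\frac{d^3p}{(2\pi)^3}\left[G(p)-\frac{1}{p^2}\right],
\qquad C=-\frac{dP}{dt}.
\end{equation}
Up to a constant, $P=\langle\phi^2\rangle/2$ is the $t$-derivative of the
free energy density, so $C$ is the specific heat.
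The reduction of Ref.~\cite{Baym} states that
\begin{equation}
c_1=-K_0\frac{P|_{t=0}}{u},\qquad
K_0=\frac{256\pi^3}{\zeta(3/2)^{4/3}}=2206.19.
\end{equation}
In Refs.~\cite{Ka,Ka7}, $1/(p^2+r)$ is subtracted in place of $1/p^2$.
The function resummed there is therefore
\begin{equation}
\label{c1ur}
c_1(u_r)=-\frac{K_0}{u}\left[P+\frac{\sqrt r}{4\pi}\right]
=-K_0\sum_{l\ge3}a_lu_r^{l-2},
\end{equation}
with $u_r=u/(2\pi\sqrt r)$ and $c_1=c_1(\infty)$.

\subsection{Strong-coupling behavior}

With the usual exponents $\alpha,\gamma,\nu,\eta,\omega$, scaling gives
\cite{We}
\begin{equation}
\label{Cscal}
C=B+At^{-\alpha}\left[1+O(t^{\omega\nu})\right]+O(t),
\qquad r\propto t^\gamma .
\end{equation}
Since $\alpha=2-3\nu\approx-0.015$ is negative, $C$ is bounded as $t\to0$,
and $P-P|_{t=0}=O(t)=O(u_r^{-2/\gamma})$.
Equation (\ref{c1ur}) then yields
\begin{equation}
\label{strong}
c_1(u_r)=c_1-\frac{32\pi}{\zeta(3/2)^{4/3}}\,\frac{1}{u_r}
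+O(u_r^{-2/\gamma}),
\end{equation}
where $2/\gamma\approx1.52$.

The VPT analysis assumes an expansion in powers of $u_r^{-\omega'}$, with
$\omega'=2\omega/(2-\eta)\approx0.80$.
No term $u_r^{-\omega'}$ occurs in (\ref{strong}).
The corrections to scaling multiply only the singular part of $P$, and that
part vanishes at $t=0$.
The actual expansion mixes $u_r^{-1}$, $u_r^{-2/\gamma}$ and
$u_r^{-2(1-\alpha)/\gamma}$.
We will separate these contributions before resumming.

\subsection{Sum rule}

Put $k=5/(24\pi)$ and $x=ku/\sqrt r=5u_r/12$, and define
\begin{gather}
Z_2=\frac{dt}{dr},\qquad y=\frac{d\ln Z_2}{d\ln x},\qquad
\theta=\frac{t}{rZ_2},\\
F=-4\pi\frac{dP}{d\sqrt r},\qquad
h=-16\pi r^{3/2}Z_2^2\frac{dC}{dt}.
\label{hdef}
\end{gather}
Here $\theta=d\ln r/d\ln t$ is the effective susceptibility exponent, which
runs from $1$ to $\gamma$.
In the free theory $Z_2=F=h=1$.

Differentiating (\ref{c1ur}) with respect to $x$ and integrating from $0$ to
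$\infty$ gives
\begin{equation}
\label{direct}
c_1=K\int_0^\infty\frac{dx}{x^2}(1-F),\qquad
K=\frac{kK_0}{4\pi}=11.64237.
\end{equation}
From the definitions, $xF/Z_2=8\pi kuC$ and $dt/dx=-2rZ_2/x$.
Hence $d(xF/Z_2)/dx=h/Z_2$, which can also be written as
\begin{equation}
\label{hF}
h=(1-y)F+x\frac{dF}{dx}.
\end{equation}
Together with $d(x/Z_2)/dx=(1-y)/Z_2$, this gives
\begin{equation}
\label{ode}
\frac{d}{dx}\frac{x(1-F)}{Z_2}=\frac{1-y-h}{Z_2}.
\end{equation}
Moreover, $t=\int_0^rZ_2\,dr$ is equivalent to
\begin{equation}
\label{theta}
\int_x^\infty\frac{Z_2(x')}{x'^3}\,dx'=\frac{\theta Z_2}{2x^2}.
\end{equation}

Write the integrand of (\ref{direct}) as $[x(1-F)/Z_2][Z_2/x^3]$ and
integrate by parts, using (\ref{ode}) and (\ref{theta}).
The boundary term is $\theta(1-F)/2x$.
It vanishes at $x=0$, where $1-F=O(x^2)$, and at $x=\infty$, where $F\to0$.
We arrive at the sum rule
\begin{equation}
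\label{sumrule}
\boxed{\;c_1=\frac K2\int_0^\infty\frac{dx}{x^2}\,\theta\,(1-y-h).\;}
\end{equation}
The gain is that $h$ involves $dC/dt$, from which the background $B$ of
(\ref{Cscal}) has dropped out.
Both $Z_2$ and $h$ therefore have a single leading power at large $x$, with
a known exponent, and $y$ and $\theta$ follow from $Z_2$.

\subsection{Behavior at the fixed point}

In the massive scheme, $G^{-1}(p)=[p^2+m^2+O(p^4)]/Z$ and the four-point
vertex at zero momentum is $mg/(kZ^2)$.
Thus $r=m^2/Z$ and $x=Z^{1/2}ku/m$.
The RG functions are
\begin{equation}
\label{rg}
W=m\frac{dg}{dm},\quad \eta(g)=m\frac{d\ln Z}{dm},\quad
\eta_2(g)=m\frac{d\ln Z_2}{dm}.
\end{equation}
As $x$ runs from $0$ to $\infty$, $g$ runs from $0$ to the fixed point $g^*$.
There $W=0$, $W'=\omega$, $\eta(g^*)=\eta$ and
$\eta_2(g^*)=\eta_2^*=1/\nu-2+\eta$.

The renormalized form of $dC/dt$ is
\begin{equation}
\label{bdef}
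b=hZ_2Z^{-3/2}=-16\pi m^3\left(\frac{Z_2}{Z}\right)^3\frac{dC}{dt}.
\end{equation}
Near criticality we have $Z_2/Z\simeq t/(\gamma m^2)$,
$1/m\simeq\xi_0t^{-\nu}$ and $dC/dt\simeq-\alpha At^{-\alpha-1}$.
Since $2-\alpha=3\nu$, the function $b$ tends to
\begin{equation}
\label{bstar}
b^*=\frac{16\pi(R_\xi^+)^3}{\gamma^3},
\end{equation}
where $R_\xi^+=(\alpha A)^{1/3}\xi_0$ is the universal two-scale-factor
ratio.

With $z=g/g^*$ we remove the leading singularities by writing
\begin{align}
\ln\frac{ku}{mg}&=-\frac1\omega\ln(1-z)+R_0(z),\nonumber\\
\ln Z&=\frac\eta\omega\ln(1-z)+R_1(z),\nonumber\\
\ln Z_2&=\frac{\eta_2^*}{\omega}\ln(1-z)+R_2(z),\nonumber\\
\ln b&=R_3(z).
\label{Rdef}
\end{align}
The four functions $R_j$ vanish at $z=0$ and stay finite at $z=1$.
They are all that has to be resummed.

They retain weak confluent singularities, as Nickel pointed out for the RG
functions \cite{Ni}.
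Because $1-z\propto t^{\omega\nu}$, a correction of relative order $t$ appears
as $(1-z)^p$ with $p=1/(\omega\nu)$.
In $b$, the $O(t)$ background of (\ref{Cscal}) produces in addition
$(1-z)^{p(1+\alpha)}$.
As $\alpha$ is so small, we represent this pair by $(1-z)^p$ and
$(1-z)^p\ln(1-z)$.

\section{Perturbative Series}
\label{sec:pt}

The coefficients in (\ref{c1ur}) are \cite{Ka,Ka7}
$a_3=-1.01209\times10^{-4}$, $a_4=2.99626\times10^{-5}$,
$a_5=-1.19872\times10^{-5}$, $a_6=5.85519\times10^{-6}$ and
$a_7=-3.30467\times10^{-6}$.
They give
\begin{align}
F&=1+8\pi^2\sum_l(l-2)a_l(12x/5)^{l-1}\nonumber\\
&=1-0.0460291x^2+0.0654083x^3-0.0942050x^4\nonumber\\
&\quad+0.1472472x^5-0.2493190x^6+\cdots.
\label{Fx}
\end{align}
The RG functions are known through six loops for $W$ and seven loops for
$\eta$ and $\eta_2$ \cite{BNM,MN,GZ}:
\begin{align}
W&=-g+g^2-0.40296296g^3+0.31491694g^4\nonumber\\
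&\quad-0.31792848g^5+0.3911025g^6-0.552448g^7,\nonumber\\
\eta(g)&=0.01185185g^2+0.00098736g^3+0.00183681g^4\nonumber\\
&\quad-0.00058633g^5+0.00125139g^6-0.00139513g^7,\nonumber\\
\eta_2(g)&=-0.4g+0.08g^2-0.04951344g^3+0.04078811g^4\nonumber\\
&\quad-0.04376195g^5+0.05555757g^6-0.08041336g^7.
\end{align}
Integrating (\ref{rg}) term by term gives the series for $ku/m$, $Z$ and
$Z_2$.
In particular,
\begin{align}
x&=g+g^2+0.7955556g^3+0.6297460g^4\nonumber\\
&\quad+0.4657562g^5+\cdots,\nonumber\\
y&=-\eta_2(g)/[1-\eta(g)/2]\nonumber\\
&=0.4g-0.08g^2+0.0518838g^3-0.0410647g^4\nonumber\\
&\quad+0.0443973g^5-0.0559660g^6+\cdots.
\end{align}
Inserting these and (\ref{Fx}) into (\ref{hF}) and (\ref{bdef}), we find
\begin{align}
h&=1-0.4g-0.0580874g^2-0.0480137g^3\nonumber\\
&\quad+0.0041177g^4-0.0221596g^5+0.0194242g^6+\cdots,\nonumber\\
\ln b&=0.0308015g^2-0.0167196g^3+0.0123834g^4\nonumber\\
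&\quad-0.0161424g^5+0.0193785g^6+\cdots.
\end{align}
Here and in the tables we carry more digits than are significant, so that the
arithmetic can be followed.

The remaining input is universal data, none of which involves $c_1$:
$g^*=1.403(3)$ \cite{GZ}; $\nu=0.67169(7)$, $\eta=0.03810(8)$ and
$\omega=0.789(4)$ \cite{Ha19}; and $R_\xi^+=0.3562(10)$ \cite{Ha08}.
With $\nu$ rounded to $0.6717$, these give
\begin{gather}
\gamma=1.317808,\quad p=1.886895,\quad 1/\omega'=1.243283,\nonumber\\
e_2\equiv-\eta_2^*/\omega=0.599671,\quad \ln b^*=-0.00738(840).
\end{gather}
Equation (\ref{Rdef}) now fixes the Taylor series of $R_0$ and $R_3$ through
$z^6$, and those of $R_1$ and $R_2$ through $z^7$.

\section{Resummation and Results}
\label{sec:res}

\subsection{Approximants}

The series diverge with alternating signs.
For $R_0$ and $R_2$, the last three ratios of successive coefficients lie
between $-1.3$ and $-2.0$.
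We imitate the cut on the negative axis by Pad\'e-type approximants \cite{Br}
with the fixed denominator
\begin{equation}
Q(z)=(1+z)(1+2z)(1+3z).
\end{equation}
Table~\ref{tab:P} lists the coefficients of $QR_j=\sum_nP_{jn}z^n$.

\begin{table}[t]
\caption{\label{tab:P}Known coefficients $P_{jn}$ of $Q(z)R_j(z)$.}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$n$&$j=0$&$j=1$&$j=2$&$j=3$\\ \hline
1&$0.135573$&$0.048289$&$-0.038471$&$0$\\
2&$0.767330$&$0.302214$&$-0.215714$&$0.060630$\\
3&$1.260741$&$0.610336$&$-0.340628$&$0.317606$\\
4&$0.522966$&$0.455158$&$-0.103799$&$0.437867$\\
5&$-0.032391$&$0.137921$&$0.044919$&$0.056000$\\
6&$0.013985$&$0.060733$&$-0.002224$&$-0.127965$\\
7& &$0.034010$&$0.000797$&
\end{tabular}
\end{ruledtabular}
\end{table}

The numerators of $R_0$ and $R_2$ die out quickly, and we truncate them at the
last known order.
Those of $R_1$ and $R_3$ decay more slowly, as expected from the confluent
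singularities.
Indeed $P_{17}/P_{16}=0.56$, while $(1-z)^p$ would give $(6-p)/7=0.59$.
We continue these two numerators with the functions
\begin{equation}
U(z)=\sum_{n\ge7}z^n\prod_{i=6}^{n-1}\frac{i-p}{i+1},\qquad
V(z)=-\frac{\partial U}{\partial p}.
\end{equation}
$U$ is the part of $(1-z)^p$ beyond sixth order, divided by its sixth-order
coefficient, and $V$ supplies the logarithm.
At the fixed point, $U(1)=(6-p)/p$ and $V(1)=6/p^2$.
We set
\begin{align}
QR_1&=\sum_{n\le6}P_{1n}z^n+0.057880\,U,\label{tail1}\\
QR_3&=\sum_{n\le6}P_{3n}z^n+P_{36}U+\lambda V.\label{tail3}
\end{align}
The amplitude in (\ref{tail1}) reproduces $P_{17}$.
Equation (\ref{tail3}) says that $QR_3$ is a polynomial of degree five plus
the two confluent terms.
The condition $R_3(1)=\ln b^*$ requires
\begin{equation}
\label{tailsum}
\sum_{n\ge7}P_{3n}=24\ln b^*-0.744138=-0.9212,
\end{equation}
which gives $\lambda=-0.38114$.

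\subsection{Evaluation of the sum rule}

With $X=R_0+R_1/2$ and primes on $X$ and $R_2$ denoting $d/dz$,
Eq.~(\ref{Rdef}) gives
\begin{align}
x&=g^*z(1-z)^{-1/\omega'}e^X,\nonumber\\
y&=\frac{e_2+(1-z)R_2'}{1/\omega'+(1-z)(1/z+X')},\nonumber\\
h&=(1-z)^{e_2+3\eta/2\omega}\,e^{R_3-R_2+3R_1/2}.
\end{align}
One integration by parts in (\ref{theta}) leads to
\begin{equation}
\label{thz}
\theta=1+\frac{z^2e^{2X-R_2}}{(1-z)^p}
\int_z^1\frac{ds}{s^2}(1-s)^{p-1}v(s),
\end{equation}
where
\begin{align}
v(z)&=e^{R_2-2X}\left[e_2+(1-z)R_2'\right]\nonumber\\
&=0.5612-0.13217z+z^2\tilde v(z).
\end{align}
The first two terms of $v$ contribute incomplete beta functions.
The remainder $\tilde v$ stays between $0.005$ and $0.011$, so two-point
Gaussian quadrature suffices for it.
At $z=1$, Eq.~(\ref{thz}) returns $\theta=\gamma$, as it must.

Substitute $z=1-q^2$ and let $J=d(1/x)/dq$.
The sum rule becomes
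\begin{equation}
c_1=\frac K2\int_0^1dq\,I(q),\qquad I=J\theta(1-y-h).
\end{equation}
Table~\ref{tab:I} gives the integrand.
Simpson's rule yields $\int I\,dq=0.21890$, or
\begin{equation}
\label{central}
c_1=1.2743.
\end{equation}
The trapezoidal rule gives $1.2736$, so the quadrature error is below $0.001$.
As a check on the arithmetic, we also integrated (\ref{ode}) for $1-F$ and
inserted the result into (\ref{direct}).
This route does not use $\theta$ and gives $1.275$.

\begin{table*}[t]
\caption{\label{tab:I}The functions entering the sum rule.
The limits at $q=1$ follow from the series:
$I\to2g^*\times0.138087$ and $J(1-F)\to2g^*\times0.046029$.}
\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
$q$&$z$&$U$&$V$&$X$&$1/x$&$J$&$y$&$h$&$\theta$&$1-F$&$I$\\ \hline
0&1&2.17983&1.68522&0.14744&0&0&0.48233&0&1.31781&1&0\\
0.1&0.99&1.93455&1.39922&0.14574&0.002030&0.05095&0.47766&0.05162&1.31515&0.707&0.03154\\
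0.2&0.96&1.39491&0.89277&0.14084&0.011789&0.15223&0.46380&0.13134&1.30723&0.489&0.08057\\
0.3&0.91&0.83428&0.46720&0.13304&0.034352&0.31053&0.44095&0.22599&1.29405&0.332&0.13384\\
0.4&0.84&0.40983&0.20085&0.12252&0.076904&0.56040&0.40919&0.33001&1.27554&0.218&0.18643\\
0.5&0.75&0.15908&0.06852&0.10941&0.15200&0.98046&0.36840&0.43947&1.25145&0.137&0.23574\\
0.6&0.64&0.04506&0.01714&0.09370&0.28473&1.76232&0.31825&0.55155&1.22132&0.0795&0.28025\\
0.7&0.51&0.00794&0.00268&0.07530&0.53394&3.46823&0.25803&0.66430&1.18429&0.0408&0.31902\\
0.8&0.36&0.00060&0.00018&0.05396&1.07705&8.38176&0.186548&0.776657&1.13876&0.0167&0.35120\\
0.9&0.19&0.00001&0.00000&0.02918&2.80374&35.0581&0.101764&0.888330&1.08129&0.00388&0.37551\\
1&0&0&0&0&$\infty$&$\infty$&0&1&1&0&0.38747
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Error estimate}

We next compute how $c_1$ responds to a change of the approximants.
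Let $\bar\delta$ denote a variation at fixed $x$.
Vary $F=(Z_2/x)\int_0^x(h/Z_2)\,dx'$ in (\ref{direct}), interchange the
integrations and use (\ref{theta}).
This gives
\begin{equation}
\label{resp}
\delta c_1=-K\!\int_0^1\!\!dq\,J\left[\frac{\theta h}{2}\,\bar\delta\ln h
+\Big(F-\frac{\theta h}{2}\Big)\bar\delta\ln Z_2\right],
\end{equation}
where
\begin{align}
\bar\delta\ln Z_2&=\delta R_2-y\,\delta X,\nonumber\\
\bar\delta\ln h&=\delta R_3-\delta R_2+\tfrac32\delta R_1
-\frac{d\ln h}{d\ln x}\,\delta X.
\end{align}
For $\delta R_j=\sum_n\delta P_{jn}z^n/Q$ we obtain
$\delta c_1=-\sum_{j,n}w_{jn}\delta P_{jn}$, with the weights of
Table~\ref{tab:w}.
The first unknown orders have weights of about $0.01$, and the last known
coefficients are at most $0.13$ in size.
Each unknown order is thus expected to move $c_1$ by about $0.002$ or less.

\begin{table}[t]
\caption{\label{tab:w}Weights $w_{jn}$, from (\ref{resp}) and
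Table~\ref{tab:I}.}
\begin{ruledtabular}
\begin{tabular}{crrrrr}
$n$&4&5&6&7&8\\ \hline
$j=0$&$-0.013$&$-0.0098$&$-0.0077$&$-0.0062$&$-0.0051$\\
$j=1$&$0.089$&$0.0430$&$0.0247$&$0.0158$&$0.0109$\\
$j=2$&$0.040$&$0.0280$&$0.0210$&$0.0164$&$0.0133$\\
$j=3$&$0.064$&$0.0319$&$0.0190$&$0.0126$&$0.0090$
\end{tabular}
\end{ruledtabular}
\end{table}

We use (\ref{resp}) to examine four sources of error.

(i) \emph{Loop order.}
The tail of $R_3$ contributes $+0.0046$ to (\ref{central}), and that of $R_1$
beyond $z^7$ contributes $-0.0005$.
Without them, all numerators are plain polynomials and $R_\xi^+$ is not used.
Removing the highest coefficient of each numerator lowers the loop order by
one.
The five-, six- and seven-loop results are
\begin{equation}
\label{orders}
c_1=1.272,\quad1.268,\quad1.270.
\end{equation}
Even the four-loop result, $1.30$, is close.

(ii) \emph{Denominator.}
Omitting a factor $1+\rho z$ from $Q$ is equivalent to adding one term to each
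plain numerator.
Its coefficient is $\rho$ times the highest coefficient of the new numerator.
For $\rho=1,2,3$, the seven-loop value in (\ref{orders}) becomes $1.270$,
$1.272$ and $1.271$.

(iii) \emph{Shape of the tail of $R_3$.}
This is the largest uncertainty.
Continuing $P_{36}$ geometrically, with the sum (\ref{tailsum}), gives
$1.274$.
Keeping $P_{3n}=P_{36}$ until that sum is exhausted gives $1.275$.
More generally, (\ref{resp}) shows that the $w_{3n}$ are positive and decrease
with $n$.
Any tail of one sign that obeys (\ref{tailsum}) therefore contributes between
$0$ and $0.9212\,w_{37}$, so that
\begin{equation}
\label{bracket}
1.270\le c_1\le1.281
\end{equation}
for all such tails.
The upper end needs a coefficient $P_{37}$ seven times as large as $P_{36}$.

(iv) \emph{Input data.}
The error of $R_\xi^+$ changes $c_1$ by $0.0008$.
The errors of $g^*$, $\omega$, $\nu$ and $\eta$ each change it by less than
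$0.0005$.
They are unimportant because the Taylor series in $g$ is held fixed, so that
they affect only the unknown orders.
For $g^*$ and $\omega$, the effects on $x$ and on $Z_2$ also largely cancel in
(\ref{resp}).

We choose an error bar that covers all results from five loops onward,
including both ends of (\ref{bracket}):
\begin{equation}
\label{final}
\boxed{\;c_1=1.274\pm0.007.\;}
\end{equation}
Equivalently, the critical value of $\Delta\langle\phi^2\rangle/u=2P/u$ is
$-0.001155(6)$.

\section{Discussion}
\label{sec:disc}

The approximants can be tested on two quantities other than $c_1$.

The first is the critical mass, which probes $R_0$, $R_1$ and $R_2$.
The limit $z\to0$ of (\ref{thz}) gives
\begin{equation}
\frac{t}{(ku)^2}=\frac1{x^2}+\frac{0.8}{x}+0.32\ln x-0.1078+o(1).
\end{equation}
In the $\overline{\rm MS}$ scheme at scale $u/3$, the two-loop self-energy
gives \cite{PV}
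\begin{equation}
\frac{r_{\overline{\rm MS}}}{(ku)^2}=\frac1{x^2}+\frac{0.8}{x}
+0.32\left[\ln\frac{x}{9k}+\frac12\right]+o(1).
\end{equation}
The difference is $r_c/u^2=0.001904$.
Borel summation gives $0.001904(5)$ \cite{PV}, and the critical chemical
potential quoted in a recent lattice study \cite{Lat} corresponds to
$0.001902(5)$.

The second test probes $R_3$.
Instead of using $R_\xi^+$, we may fix $\lambda$ by requiring that the two
confluent terms also reproduce $P_{35}$.
Then $\lambda=-0.489$ and $c_1=1.275$, and (\ref{bstar}) predicts
$R_\xi^+=0.3553$, to be compared with the MC value $0.3562(10)$.
Without a tail one obtains $0.361$, close to the older field-theoretic
estimates \cite{BB}.
The same fit one order lower gives $0.360$, so this agreement is only
suggestive.
The value of $c_1$ hardly depends on it.

Table~\ref{tab:cmp} compares (\ref{final}) with earlier work.
Our value agrees with VPT, with Ref.~\cite{YY} and with the simulations of
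Refs.~\cite{KPS,NL}.
It lies $2.2$ combined standard deviations below that of Arnold and Moore
\cite{AM}.

\begin{table}[t]
\caption{\label{tab:cmp}Determinations of $c_1$ with error estimates.}
\begin{ruledtabular}
\begin{tabular}{ll}
Path-integral MC \cite{NL}&$1.32\pm0.14$\\
VPT, seven loops \cite{Ka,Ka7}&$1.27\pm0.11$\\
Self-similar approximants \cite{YY}&$1.29\pm0.07$\\
Classical-field MC \cite{KPS}&$1.29\pm0.05$\\
Classical-field MC \cite{AM}&$1.32\pm0.02$\\
Sum rule, seven loops&$1.274\pm0.007$
\end{tabular}
\end{ruledtabular}
\end{table}

This difference is hard to attribute to the unknown orders.
To reach $1.32$ through $P_{37}$, that coefficient would have to be about
thirty times the size of $P_{36}$.
It would then lower $R_\xi^+$ by $5\%$, although this ratio is known to
$0.3\%$.
The simulation of Ref.~\cite{AM} also gave $r_c/u^2=0.001920(2)$, higher than
the three values above.
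That does not by itself show that its $c_1$ is too high, and a new simulation
with an error below one percent would decide the matter.

Finally, the sum rule holds for any number $N$ of field components, with $k$
replaced by $(N+8)/48\pi$ and $P$ taken per component.
We have evaluated it only for $N=2$, the case of the Bose gas.

\begin{thebibliography}{99}
\bibitem{Baym}
G.~Baym, J.-P.~Blaizot, M.~Holzmann, F.~Lalo\"e and D.~Vautherin,
Phys.\ Rev.\ Lett.\ {\bf 83}, 1703 (1999).
\bibitem{Holz}
M.~Holzmann, G.~Baym, J.-P.~Blaizot and F.~Lalo\"e,
Phys.\ Rev.\ Lett.\ {\bf 87}, 120403 (2001).
\bibitem{AMT}
P.~Arnold, G.~D.~Moore and B.~Tom\'a\v{s}ik,
Phys.\ Rev.\ A {\bf 65}, 013606 (2002).
\bibitem{AM}
P.~Arnold and G.~D.~Moore, Phys.\ Rev.\ Lett.\ {\bf 87}, 120401 (2001);
Phys.\ Rev.\ E {\bf 64}, 066113 (2001).
Their finite-size analysis also uses the energy singularity that underlies
Eq.~(\ref{strong}).
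\bibitem{KPS}
V.~A.~Kashurnikov, N.~V.~Prokof'ev and B.~V.~Svistunov,
Phys.\ Rev.\ Lett.\ {\bf 87}, 120402 (2001).
\bibitem{NL}
K.~Nho and D.~P.~Landau, Phys.\ Rev.\ A {\bf 70}, 053614 (2004).
\bibitem{Ka}
B.~Kastening, \emph{Shift of BEC temperature of homogenous weakly interacting
Bose gas}, arXiv:cond-mat/0404354.
\bibitem{Ka7}
B.~Kastening, Phys.\ Rev.\ A {\bf 69}, 043613 (2004),
arXiv:cond-mat/0309060.
\bibitem{YY}
V.~I.~Yukalov and E.~P.~Yukalova, Laser Phys.\ Lett.\ {\bf 14}, 073001 (2017).
\bibitem{HLK}
N.~Hasselmann, S.~Ledowski and P.~Kopietz, arXiv:cond-mat/0409167.
\bibitem{BMW}
F.~Benitez \emph{et al.}, Phys.\ Rev.\ E {\bf 80}, 030103 (2009).
\bibitem{BB}
C.~Bagnuls and C.~Bervillier, Phys.\ Rev.\ B {\bf 32}, 7209 (1985);
arXiv:hep-th/0112209.
For $R_\xi^+$ see also C.~Bervillier and C.~Godr\`eche,
Phys.\ Rev.\ B {\bf 21}, 5427 (1980).
\bibitem{PRV}
A.~Pelissetto, P.~Rossi and E.~Vicari, Nucl.\ Phys.\ B {\bf 554}, 552 (1999).
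\bibitem{PV}
A.~Pelissetto and E.~Vicari, arXiv:1508.00989.
\bibitem{We}
F.~J.~Wegner, Phys.\ Rev.\ B {\bf 5}, 4529 (1972).
\bibitem{Ni}
B.~G.~Nickel, Physica A {\bf 177}, 189 (1991); see also
A.~Pelissetto and E.~Vicari, Nucl.\ Phys.\ B {\bf 519}, 626 (1998).
\bibitem{BNM}
G.~A.~Baker, B.~G.~Nickel and D.~I.~Meiron,
Phys.\ Rev.\ B {\bf 17}, 1365 (1978).
\bibitem{MN}
D.~B.~Murray and B.~G.~Nickel, Guelph University report (1991), unpublished.
The seven-loop terms are reproduced in Ref.~\cite{GZ}.
\bibitem{GZ}
R.~Guida and J.~Zinn-Justin, J.\ Phys.\ A {\bf 31}, 8103 (1998).
\bibitem{Ha19}
M.~Hasenbusch, Phys.\ Rev.\ B {\bf 100}, 224517 (2019), arXiv:1910.05916.
\bibitem{Ha08}
M.~Hasenbusch, J.\ Stat.\ Mech.\ (2008) P12006.
\bibitem{Br}
C.~Brezinski, \emph{Pad\'e-Type Approximation and General Orthogonal
Polynomials} (Birkh\"auser, Basel, 1980).
\bibitem{Lat}
\emph{Lattice corrections and the determination of critical couplings in two-
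and three-dimensional $\phi^4$ theories}, arXiv:2612.50183, Eq.~(A21) and the
text following it.
\end{thebibliography}

\end{document}
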